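\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newcounter{plm}
\newtheorem{theorem}[plm]{Theorem}
\newtheorem{lemma}[plm]{Lemma}
\newtheorem{proposition}[plm]{Proposition}
\newtheorem{remark}[plm]{Remark}
\newcommand{\E}{\operatorname{E}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\mR}{\mathbb R}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{Optimal estimation when the sensor\\ chooses the missing observations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a Gauss--Markov process that is tracked from samples which a sensor transmits at a price. For first-order systems it is known that nothing is lost by bridging the resulting gaps with the Kalman prediction, as if silence carried no information. We show that this fails in every order from two on, for an open set of time-invariant systems. It also fails for a stable system. We then show that the loss is never more than a factor of two. A single Riccati recursion determines the optimal cost within this factor, for every system and every dimension, and a Kalman predictor with an explicit trigger achieves the upper bound.
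\end{abstract}

\section{Introduction}

Remote estimation is the task of tracking a process from samples that a distant sensor sends only now and then, because each transmission has a price. The record that reaches the estimator therefore has gaps. The standard way to bridge a gap is to switch off the gain of the Kalman filter and let the estimate follow the free dynamics. Our aim is to decide whether this remains optimal when sensor and estimator are designed together, and to bound the loss when it does not.

Georgiou and Lindquist \cite{GL} solved the filtering, smoothing and interpolation problems for linear stochastic systems with intermittent records. Their two-filter formula fuses a forward and a backward Kalman filter, each of which runs freely where no data are available. There the gaps are prescribed in advance. When a sensor chooses them after looking at the process \cite{AB,XH,IB}, a missing observation is itself a message. The sensor might, for instance, stay silent only when the error is near some agreed nonzero value.

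For first-order Gaussian systems such agreements do not help. Lipsa and Martins \cite{LM} proved that a symmetric threshold and the Kalman prediction are jointly optimal, using rearrangement ideas that go back to Hajek, Mitzel and Yang \cite{HMY}. The long-run average cost is treated in \cite{CM}. The method extends to vector systems with isotropic noise whose dynamics is a multiple of an orthogonal matrix \cite{NBTV}. Asymmetric designs can be better when the noise is bimodal \cite{MH}. For general Gaussian vector systems the question has been a long-standing one. An affirmative answer in all dimensions is asserted in \cite{SBHJ}, for a closed-loop version with a one-step delay.

Here we show that the answer is negative in every order $n\ge2$. For an open set of time-invariant systems, an estimator that departs from the Kalman prediction at a single instant of a gap does strictly better than the Kalman predictor, whatever trigger the latter is given (Theorem~\ref{thm:main}). Thus joint optimality holds for all systems of order $n$ only when $n=1$. Neither a delay nor the closing of a control loop restores it.

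We also show that the Kalman prediction is never far from optimal. We give an explicit number $m$, computed from a Riccati recursion, such that no design costs less than $\lambda/m$, where $\lambda$ is the price of a sample, while a Kalman predictor costs at most $2\lambda/m$ (Theorem~\ref{thm:two}). The closest earlier guarantee known to us is the factor six of Cogill, Lall and Hespanha \cite{CLH}, which compares triggers for a fixed estimator. Ours compares with all estimators and assumes nothing about stability or dimension. The trigger we use is of the randomized type introduced by Han et al.\ \cite{Han}. Our lower bound adapts the division of time into phases that is familiar from online algorithms \cite{DGS}.

In Section~\ref{sec:model} we set up the problem, and in Section~\ref{sec:stop} we reduce it to optimal stopping. Section~\ref{sec:geom} describes the set of paths on which the sensor stays silent, and Section~\ref{sec:walk} studies a random walk confined to that set. These pieces are assembled into the counterexample in Section~\ref{sec:main}. The universal bound is proved in Section~\ref{sec:two}, and the corresponding computations are listed in Section~\ref{sec:recap}. A stable example and concluding remarks follow in Sections~\ref{sec:example} and~\ref{sec:concl}. The appendix carries the universal bound over to continuous time.

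\section{Kalman filtering with gaps chosen by the sensor}\label{sec:model}

Consider the system
\begin{equation}\label{eq:sys}
x_t=Ax_{t-1}+Bw_t,\qquad x_0=0,
\end{equation}
where $x_t\in\mR^n$ and the $w_t$ are independent standard Gaussian vectors. Let $\omega$ be a source of randomness, independent of $w$, and let $\cF_t$ be generated by $\omega,w_1,\dots,w_t$.

A \emph{design} consists of a sensor and an estimator. The sensor makes $\cF_t$-measurable decisions $\sigma_t\in\{0,1\}$. At time $t$ the estimator receives $x_t$ if $\sigma_t=1$ and a blank otherwise. Its estimate $\hat x_t$ is any measurable function of $\omega$ and of what it has received up to time $t$. Given a matrix $C$ and a price $\lambda>0$, the cost of the design is
\begin{equation}\label{eq:cost}
J=\limsup_{T\to\infty}\frac1T\E\sum_{t=1}^T(d_t+\lambda\sigma_t),
\qquad d_t:=|C(x_t-\hat x_t)|^2 .
\end{equation}
We write $J^*$ for the infimum of $J$ over all designs.

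The Kalman filter with missing observations is, in this setting,
\begin{equation}\label{eq:kalman}
\hat x_t=\begin{cases}x_t&\text{if }\sigma_t=1,\\ A\hat x_{t-1}&\text{if }\sigma_t=0,\end{cases}
\qquad \hat x_0=0 .
\end{equation}
We write $J_K$ for the infimum of $J$ over all sensors when the estimator is \eqref{eq:kalman}. Clearly $J^*\le J_K$, and the question is whether equality holds.

If the decisions of the sensor are even functions of the prediction errors since the last transmission, then \eqref{eq:kalman} is the conditional mean. Every design with such a symmetric sensor therefore costs at least $J_K$.

\section{Reduction to a stopping problem}\label{sec:stop}

After a transmission the prediction error starts afresh. It is an independent copy of
\[
e_t=Ae_{t-1}+Bw_t,\qquad e_0=0 .
\]
Fix a sequence of offsets $c=(c_1,c_2,\dots)$ in $\mR^n$, and let the estimator add $c_t$ to the Kalman prediction at the $t$-th step of each gap. Define
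\begin{equation}\label{eq:V}
f_t:=1-|C(e_t-c_t)|^2,\qquad V(c):=\sup_\tau\E\sum_{t=1}^{\tau-1}f_t ,
\end{equation}
where $\tau\ge1$ ranges over bounded stopping times. Access to independent information does not change this value.

\begin{lemma}\label{lem:reduce}
Suppose that $V(c)>V(0)$ for some $c$, and put $\lambda=1+V(0)$. Then $J^*<1\le J_K$.
\end{lemma}

\begin{IEEEproof}
Consider any sensor together with \eqref{eq:kalman}, and fix $T$. Each gap begins at time $0$ or at a transmission. Given the past at its beginning, the sum of $1-d_t$ over the part of the gap in $[1,T]$ has expectation at most $V(0)$. Hence
\[
\E\sum_{t=1}^T(1-\sigma_t)(1-d_t)\le V(0)\Big(1+\E\sum_{t=1}^T\sigma_t\Big).
\]
Since $d_t=0$ when $\sigma_t=1$, we have $d_t+\lambda\sigma_t=1-(1-\sigma_t)(1-d_t)+V(0)\sigma_t$. Therefore
\begin{equation}\label{eq:finite}
\E\sum_{t=1}^T(d_t+\lambda\sigma_t)\ge T-V(0),
\end{equation}
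and $J_K\ge1$.

Next choose a bounded $\tau$ for which $v:=\E\sum_{t<\tau}f_t$ exceeds $V(0)$. Use the offsets $c$ and the rule $\tau$ anew after each transmission. The cycles are independent and identically distributed, with mean length $\E\tau$ and mean cost $\lambda+\E\tau-1-v$. By the renewal-reward theorem, $J=1-(v-V(0))/\E\tau<1$.
\end{IEEEproof}

The value \eqref{eq:V} is computed by backward induction. Write $y^+=\max(y,0)$. For a horizon $M$, put $V_t^M=0$ when $t>M$, and
\begin{equation}\label{eq:DP}
V_t^M=(f_t+g_t^M)^+,\qquad g_t^M:=\E\{V_{t+1}^M\mid\cF_t\},
\end{equation}
when $t\le M$. Then $V^M(c):=\E V_1^M$ is the supremum in \eqref{eq:V} over $\tau\le M+1$, and it increases to $V(c)$. We shall compare horizons by means of the elementary inequalities
\begin{equation}\label{eq:elem}
\one_{\{p>0\}}(q-p)\le q^+-p^+\le\one_{\{q>0\}}(q-p),\qquad p\le q .
\end{equation}

\section{Geometry of silence}\label{sec:geom}

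We now consider systems in which long gaps are improbable. Suppose that, for some $a\le1$,
\begin{equation}\label{eq:rare}
\Pr\{f_{t+2}>-2\mid\cF_t\}\le a/3\qquad\text{for all }t\ge0 .
\end{equation}
If some component of $Ce_{t+2}$ has conditional standard deviation $L\ge5$ given $\cF_t$, then \eqref{eq:rare} holds with $a=5/L$, whatever the offsets. Indeed, that component must fall in a given interval of length $2\sqrt3$, and its conditional density is at most $1/(L\sqrt{2\pi})$.

\begin{lemma}\label{lem:tail}
Assume \eqref{eq:rare}. Then, for all $M$ and $t$,
\[
\E\{V_{t+2}^M\mid\cF_t\}\le a,\qquad g_t^M\le2 .
\]
Moreover, $0\le V^{M+1}(c)-V^M(c)\le3^{-\lfloor(M+1)/2\rfloor}$. In particular $V(c)$ is finite.
\end{lemma}

\begin{IEEEproof}
Since $V^M_{t+1}\le1+g^M_{t+1}$, the first bound at time $t$ implies the second at time $t$. The second bound at time $t+2$ gives $V^M_{t+2}\le3\cdot\one_{\{f_{t+2}>-2\}}$, and then \eqref{eq:rare} gives the first bound at time $t$. Both bounds are trivial for $t\ge M$, so they follow by downward induction.

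By \eqref{eq:elem}, for $t\le M$,
\[
V_t^{M+1}-V_t^M\le\one_{\{f_t>-2\}}\E\{V_{t+1}^{M+1}-V_{t+1}^M\mid\cF_t\},
\]
while $V^{M+1}_{M+1}=f_{M+1}^+\le\one_{\{f_{M+1}>-2\}}$. Thus $V^{M+1}(c)-V^M(c)$ is at most the probability that $f_t>-2$ for all $t\le M+1$. It remains to apply \eqref{eq:rare} successively at the even times.
\end{IEEEproof}

Suppose in addition that the noise needs one step to reach the output, that is, $CB=0$. Then $f_{t+1}$ is $\cF_t$-measurable. The sensor knows the next reward exactly, and later rewards are unlikely to be positive. It should therefore stay silent roughly when $f_t+f_{t+1}^+>0$. The next lemma makes this precise and isolates the contribution of one step $N$.

\begin{lemma}\label{lem:expand}
Assume \eqref{eq:rare} and $CB=0$. Fix $N\ge3$, and put
\[
\Delta:=(f_{N-1}+f_N^+)^+-f_{N-1}^+,\qquad I:=\one_{\{f_{N-1}>-2,\ f_N>-2\}} .
\]
Then
\begin{equation}\label{eq:sandwich}
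\E\Big\{\Delta\prod_{t=1}^{N-2}\one_{\{f_t+f_{t+1}^+>0\}}\Big\}
\le V(c)-V^{N-1}(c)\le
\E\Big\{(\Delta+aI)\prod_{t=1}^{N-2}\one_{\{f_t+f_{t+1}^+>-a\}}\Big\}.
\end{equation}
\end{lemma}

\begin{IEEEproof}
For any horizon $M\ge t+1$, Lemma~\ref{lem:tail} gives
\[
f_{t+1}^+\le V^M_{t+1}\le f_{t+1}^++\one_{\{f_{t+1}>-2\}}g^M_{t+1} .
\]
Condition on $\cF_t$. Since $f_{t+1}$ is $\cF_t$-measurable and $\E\{g^M_{t+1}\mid\cF_t\}\le a$, we obtain
\begin{equation}\label{eq:g}
f_{t+1}^+\le g_t^M\le f_{t+1}^++a\one_{\{f_{t+1}>-2\}} .
\end{equation}
Now let $M\ge N$ and $W_t:=V_t^M-V_t^{N-1}\ge0$. We have
\[
W_{N-1}=(f_{N-1}+g^M_{N-1})^+-f_{N-1}^+ ,
\]
which vanishes when $f_{N-1}\le-2$. Hence \eqref{eq:g} yields $\Delta\le W_{N-1}\le\Delta+aI$. For $t\le N-2$, \eqref{eq:g} applies to both horizons $M$ and $N-1$, and \eqref{eq:elem} gives
\[
\one_{\{f_t+f_{t+1}^+>0\}}\E\{W_{t+1}\mid\cF_t\}\le W_t\le\one_{\{f_t+f_{t+1}^+>-a\}}\E\{W_{t+1}\mid\cF_t\}.
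\]
The indicators are $\cF_t$-measurable. Iterating, taking expectations and letting $M\to\infty$ proves \eqref{eq:sandwich}.
\end{IEEEproof}

Suppose that the output error is a scalar, taking the values $s$ and $s'$ at times $t$ and $t+1$, and that there are no offsets. Then $f_t+f_{t+1}^+>0$ means that $(s,s')$ belongs to
\begin{equation}\label{eq:R}
\cR:=\{(s,s'):|s|<1\}\cup\{(s,s'):s^2+s'^2<2\}.
\end{equation}
This union of a strip and a disc is symmetric but not convex. It has reentrant corners at $(\pm1,\pm1)$. By Anderson's inequality \cite{An}, translating a symmetric convex set cannot increase its Gaussian measure. The corners of $\cR$ are what allows an offset to help.

\section{A random walk in the region of silence}\label{sec:walk}

Let $Z$ denote a standard normal variable and $\varphi$ its density. Fix $0<h\le1/10$. Let $S_1=0,S_2,S_3,\dots$ be a random walk with steps distributed as $hZ$, and put
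\[
\cA_t:=\{(S_j,S_{j+1})\in\cR\ \text{ for }1\le j<t\}.
\]
For $b\in\mR$ define
\[
\Psi(s):=\min\{1,(2-s^2)^+\}^{3/2},\qquad
H_b(s):=\E\{\one_{\cR}(s,s')\Psi(s')\},\quad s'=s+h(b+Z).
\]
Thus $H_b$ is the payoff from one last step with drift $hb$. We show that a nonzero drift can raise the expected payoff.

\begin{lemma}\label{lem:walk}
For every sufficiently small $h$ there is a $t\ge1$ such that
\[
\E\{H_1(S_t)\one_{\cA_t}\}>\E\{H_0(S_t)\one_{\cA_t}\}.
\]
\end{lemma}

\begin{IEEEproof}
Put $\delta:=H_1+H_{-1}-2H_0$. The walk is symmetric and $H_{-1}(s)=H_1(-s)$, so it suffices to prove that
\begin{equation}\label{eq:goal}
\sum_{t\ge1}\E\{\delta(S_t)\one_{\cA_t}\}>0 .
\end{equation}
Let $k(s)$ be the probability that, for the walk started at $s$, one of the first three steps forms a pair outside $\cR$. Let $\Lambda:=\{s:1+h<|s|<1+2h\}$. We claim that
\begin{equation}\label{eq:claim}
\delta(s)\ge\gamma\one_\Lambda(s)-\gamma'h\,k(s)\qquad\text{for all }s,
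\end{equation}
where $\gamma$, $\gamma'$ and the constants $\gamma_i$ below are positive and independent of $h$. Both sides are even, so we take $s\ge0$. Note that an outward step from a point with $|s|\ge1$ always forms a pair outside $\cR$.

First let $s<1$, and put $j=(1-s)/h$. Then $(s,s')\in\cR$ for every $s'$. Using $H_0\le1$ and $1-\Psi(s')\le4(|s'|-1)^+$, we find
\[
\delta(s)\ge-8h\E(|Z|+1-j)^+\ge-\gamma_1he^{-j^2/3}.
\]
Two upward steps of length more than $hj/2$, followed by any upward step, produce a pair outside $\cR$. Hence
\[
k(s)\ge\tfrac12\Pr\{Z>j/2\}^2\ge\gamma_2e^{-j^2/3},
\]
and \eqref{eq:claim} holds in this range.

Next let $1\le s<\sqrt2$, and put $r=\sqrt{2-s^2}\le1$. Now $(s,s')\in\cR$ exactly when $|s'|<r$, and then $\Psi(s')=1$. Consequently
\[
\delta(s)=\kappa(p)-\kappa(q),\qquad p=\frac{s-r}h\ge0,\quad q=\frac{s+r}h\ge\frac1h,
\]
where
\[
\kappa(p):=\Pr\{p-1<Z<p\}-\Pr\{p<Z<p+1\}.
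\]
The function $\kappa$ is continuous, vanishes at $0$ and is positive on $(0,\infty)$. Also $\kappa(q)\le\Pr\{Z>1/h-1\}\le h$, and $k(s)\ge1/2$. If $s\in\Lambda$, then
\[
0\le1-r=\frac{s^2-1}{1+r}\le2(s-1),
\]
so $1<p<6$. This proves \eqref{eq:claim} in this range, with $\gamma=\min_{[1,6]}\kappa$. Finally, for $s\ge\sqrt2$ we have $\delta(s)=0$ and $s\notin\Lambda$. The claim is established.

We now sum \eqref{eq:claim} along the walk. By the Markov property,
\[
\sum_t\E\{k(S_t)\one_{\cA_t}\}=\sum_t\big(\Pr\cA_t-\Pr\cA_{t+3}\big)\le3 .
\]
To bound the positive term, let $T$ be the first time at which $|S_T|>1-2h$. It is finite almost surely. For every $y\ge0$,
\[
\Pr\{Z\ge y+2\mid Z>y\}\le\Pr\{Z\ge2\mid Z>0\}<0.1 .
\]
So with probability at least $0.9$ the overshoot is less than $2h$, that is, $|S_T|<1$. In that case $\cA_{T+1}$ occurs whatever the next step is, and this step lands in $\Lambda$ with probability at least $\Pr\{3<Z<4\}$. The sum in \eqref{eq:goal} is therefore at least
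\[
0.9\,\gamma\Pr\{3<Z<4\}-3\gamma'h ,
\]
which is positive for small $h$.
\end{IEEEproof}

\section{Silence can be informative}\label{sec:main}

We can now answer the question of Section~\ref{sec:model}.

\begin{theorem}\label{thm:main}
For every $n\ge2$ there is a nonempty open set of triples $(A,B,C)$ of $n\times n$ matrices such that, for each triple in the set and a suitable $\lambda>0$,
\[
J^*<J_K .
\]
An improving estimator differs from \eqref{eq:kalman} only by a fixed offset at one fixed step of each gap.
\end{theorem}

\begin{IEEEproof}
Fix $h$ and $t$ as in Lemma~\ref{lem:walk}, and put $N=t+2$. For large $L$, consider the second-order system
\begin{equation}\label{eq:ex2}
A=\begin{bmatrix}0&1\\-L/h&L/h\end{bmatrix},\qquad
B=\begin{bmatrix}0\\L\end{bmatrix},\qquad
C=\begin{bmatrix}1&0\end{bmatrix}.
\end{equation}
Its prediction error is $e_j=(u_j,u_{j+1})'$, where $u_0=u_1=0$ and
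\[
u_{j+1}=\frac Lh(u_j-u_{j-1})+Lw_j .
\]
Here $CB=0$, and \eqref{eq:rare} holds with $a=5/L$. For $b\in\{0,1\}$, let $c^b$ be the offset sequence with $c^b_N=(Lb,0)'$ and all other terms zero. Then
\[
f_j=1-u_j^2\quad(j<N),\qquad f_N=1-v^2,\quad v:=u_N-Lb .
\]
In particular, $V^{N-1}:=V^{N-1}(c^b)$ does not depend on $b$.

We evaluate both sides of \eqref{eq:sandwich} as $L\to\infty$. The density of $(u_2,\dots,u_N)$ is
\[
L^{-(N-1)}\prod_{j=2}^N\varphi\Big(\frac{u_j}L-\frac{u_{j-1}-u_{j-2}}h\Big).
\]
In the variables $(u_2,\dots,u_{N-1},v)$, the product converges boundedly to
\begin{equation}\label{eq:limit}
\varphi(0)\prod_{j=2}^{N-2}\varphi\Big(\frac{u_j-u_{j-1}}h\Big)\cdot
\varphi\Big(\frac{u_{N-1}-u_{N-2}}h-b\Big).
\end{equation}
The two integrands in \eqref{eq:sandwich} are bounded, and they vanish unless all these variables lie in $[-\sqrt3,\sqrt3]$. As $a\to0$, the upper one converges almost everywhere to the lower one. Moreover, a direct integration gives
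\[
\int_\mR\Delta\,dv=\tfrac43\Psi(u_{N-1}).
\]
Up to the factor $\varphi(0)h^{N-2}$, \eqref{eq:limit} is the density of the walk $S_2,\dots,S_{N-2}$ followed by one step with drift $hb$. The indicators in \eqref{eq:sandwich} restrict consecutive pairs to $\cR$. By dominated convergence,
\[
\lim_{L\to\infty}L^{N-1}\big(V(c^b)-V^{N-1}\big)
=\tfrac43\varphi(0)h^{N-2}\E\{H_b(S_{N-2})\one_{\cA_{N-2}}\}.
\]
Since $N-2=t$, Lemma~\ref{lem:walk} shows that $V(c^1)>V(0)$ for all large $L$. Fix such an $L>5$.

It remains to perturb the example. Pad the matrices in \eqref{eq:ex2} with zeros to size $n\times n$, and pad $c^1$ likewise. This changes neither value. For all nearby triples, the first component of $Ce_{j+2}$ still has conditional standard deviation at least $5$ given $\cF_j$, so \eqref{eq:rare} holds with $a=1$. By Lemma~\ref{lem:tail}, $V^M(c)\to V(c)$ uniformly over these triples.

Each $V^M(c)$ is continuous in $(A,B,C)$. Indeed, if the rewards $f_j$ are replaced by $\tilde f_j$, the value changes by at most $\sum_{j\le M}\E|f_j-\tilde f_j|$. Hence $V(c^1)$ and $V(0)$ are continuous near the example, and $V(c^1)>V(0)$ on a neighborhood of it. Lemma~\ref{lem:reduce} completes the proof.
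\end{IEEEproof}

\begin{remark}
The open set contains triples in which $A$, $B$ and $C$ are all invertible. After a change of state coordinates we may then take $C=I$. So the theorem holds with nondegenerate noise and the ordinary mean-square error. By \eqref{eq:finite}, it also holds for the total cost over every sufficiently long finite horizon. Finally, it holds under a constraint on the transmission rate: any sensor for \eqref{eq:kalman} whose rate does not exceed that of the improving design has a strictly larger mean-square error.
\end{remark}

\begin{remark}
If samples arrive one step late, the error to be minimized is, up to a constant, the error in estimating $CAx_t$. So a delay merely replaces $C$ by $CA$, and for invertible $A$ the counterexample persists.

The same is true in closed loop. Add a control input to \eqref{eq:sys} through the identity matrix, with state weight $Q>0$ and control weight $\varepsilon I$. Apply the linear-quadratic gain to $\hat x_t$. Completion of squares turns the cost into a constant plus \eqref{eq:cost}, with $C'C$ replaced by a matrix that tends to $A'QA$ as $\varepsilon\to0$. By openness, $Q$ and $\varepsilon$ can be chosen so that an offset again beats the Kalman prediction with every trigger. The joint optimality asserted in \cite{SBHJ} therefore cannot hold for general vector systems in the form studied here.
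\end{remark}

\section{A universal two-sided formula}\label{sec:two}

We return to an arbitrary system \eqref{eq:sys}, and ask how much can be gained from silence. We exclude the trivial case in which $Cx_t$ vanishes identically. For $\theta>0$, define
\begin{equation}\label{eq:ric}
\begin{split}
P_1&=BB',\\
P_{t+1}&=A\Big(P_t-P_tC'\big(CP_tC'+\tfrac\theta2I\big)^{-1}CP_t\Big)A'+BB',
\end{split}
\end{equation}
and
\begin{equation}\label{eq:m}
q_t:=\prod_{k=1}^t\det\Big(I+\frac2\theta CP_kC'\Big)^{-1/2},\qquad
m(\theta):=\sum_{t=0}^\infty q_t ,
\end{equation}
with $q_0=1$. The recursion \eqref{eq:ric} is monotone and starts from $P_0=0$, so $P_t$ is nondecreasing. Also $CP_tC'\ne0$ for some $t$. Hence $q_t$ decays at least geometrically, and $m(\theta)<\infty$.

\begin{lemma}\label{lem:gauss}
For all $t$ and all vectors $c_1,\dots,c_t$,
\[
\E\exp\Big(-\frac1\theta\sum_{k=1}^t|C(e_k-c_k)|^2\Big)\le q_t ,
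\]
with equality when $c=0$.
\end{lemma}

\begin{IEEEproof}
Let $y_k=Ce_k+\nu_k\in\mR^p$, where the $\nu_k$ are independent $N(0,\frac\theta2I)$ vectors, independent of $w$. The left-hand side is $(\pi\theta)^{pt/2}$ times the density of $(y_1,\dots,y_t)$ at $(Cc_1,\dots,Cc_t)$. This density is centered Gaussian, so it is largest at the origin. The Kalman filter for $y$ has innovation covariances $CP_kC'+\frac\theta2I$. The value at the origin is therefore $(\pi\theta)^{-pt/2}q_t$.
\end{IEEEproof}

The \emph{Gaussian trigger} with parameter $\theta$ is the sensor that stays silent at time $t$ with probability
\begin{equation}\label{eq:trigger}
\exp\big(-|C(x_t-A\hat x_{t-1})|^2/\theta\big),
\end{equation}
using fresh randomness at each step. It is paired with the estimator \eqref{eq:kalman}.

\begin{theorem}\label{thm:two}
For every system and every $\theta>0$ the following hold.
\begin{itemize}
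\item[(i)] Every design satisfies, for every $T$,
\[
\E\sum_{t=1}^T(d_t+\theta\sigma_t)\ge\theta\Big(\frac{T+1}{m(\theta)}-1\Big).
\]
\item[(ii)] The Gaussian trigger transmits at rate $1/m(\theta)$, and its long-run mean-square error is at most $\theta/m(\theta)$.
\end{itemize}
Consequently, for every price $\lambda$,
\begin{equation}\label{eq:two}
\frac\lambda{m(\lambda)}\le J^*\le J_K\le\frac{2\lambda}{m(\lambda)} .
\end{equation}
\end{theorem}

\begin{IEEEproof}
For (i), we mark certain times, using auxiliary independent randomness. Time $0$ and all transmission times are marked. Any other time $t$ is marked with probability $1-e^{-d_t/\theta}$. The number $N_T$ of marks in $[1,T]$ then satisfies
\begin{equation}\label{eq:marks}
\E N_T\le\E\sum_{t=1}^T(\sigma_t+d_t/\theta).
\end{equation}

Fix $s$, and condition on $\cF_s$ and on the marks up to time $s$. We have $x_{s+k}=A^kx_s+\tilde e_k$, where $\tilde e$ is a copy of $e$ that is independent of the conditioning. As long as the sensor stays silent after time $s$, the estimator receives only blanks. During that time $\hat x_{s+k}=A^kx_s+c_k$ for certain $\cF_s$-measurable vectors $c_k$. The conditional probability that $s+1,\dots,s+j$ are all unmarked is therefore at most
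\[
\E\Big\{\exp\Big(-\frac1\theta\sum_{k=1}^j|C(\tilde e_k-c_k)|^2\Big)\,\Big|\,\cF_s\Big\}\le q_j ,
\]
by Lemma~\ref{lem:gauss}. For each $t$ there is a last mark $s\le t$. Hence
\[
1\le\sum_{s=0}^t\Pr\{s\text{ is marked}\}\,q_{t-s}.
\]
Summing over $t=0,\dots,T$ gives $T+1\le m(\theta)(1+\E N_T)$. Together with \eqref{eq:marks}, this is (i).

For (ii), the cycles between transmissions are independent and identically distributed. Put $D_t=\sum_{k\le t}|Ce_k|^2$. A cycle is longer than $t$ with probability $\E e^{-D_t/\theta}=q_t$, so its mean length is $m(\theta)$. Since $ye^{-y}\le1-e^{-y}$, the expected squared error accumulated in a cycle is
\[
\sum_{t\ge1}\E\{|Ce_t|^2e^{-D_t/\theta}\}
\le\theta\sum_{t\ge1}\E\{e^{-D_{t-1}/\theta}-e^{-D_t/\theta}\}=\theta .
\]
The renewal-reward theorem gives (ii). Taking $\theta=\lambda$ in (i) and (ii) gives \eqref{eq:two}.
\end{IEEEproof}

\begin{remark}
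Suppose that some design has rate $R>0$ and mean-square error $D>0$. By (i), $1/m(\theta)\le R+D/\theta$. Choose $\theta=D/(\varepsilon R)$. By (ii), the Gaussian trigger then has rate at most $(1+\varepsilon)R$ and error at most $(1+1/\varepsilon)D$.

The proof of (i) does not use the contents of the transmissions. The lower bound therefore holds also if the sensor may send arbitrary $\cF_t$-measurable messages.
\end{remark}

\begin{remark}
Under \eqref{eq:trigger}, a blank at time $t$ has the same likelihood, up to a constant, as a measurement of $Cx_t$ with value $CA\hat x_{t-1}$ and noise covariance $\frac\theta2I$; cf.\ \cite{Han}. Given the record, the state path is thus still Gaussian. Smoothing and interpolation across the gaps remain linear problems of the kind treated in \cite{GL}.
\end{remark}

\section{Recap of computational steps}\label{sec:recap}

The data are $(A,B,C)$ and $\lambda$. Run \eqref{eq:ric} with $\theta=\lambda$, and accumulate the sum \eqref{eq:m}. The ratios $q_{t+1}/q_t$ are nonincreasing, so once one of them is below $1$ the remainder is bounded by an explicit geometric series. The optimal cost over all designs lies between $\lambda/m$ and $2\lambda/m$.

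To achieve the upper bound, run \eqref{eq:kalman} at both ends of the link, and let the sensor apply \eqref{eq:trigger}. No dynamic programming over the state space is needed.

\section{An example}\label{sec:example}

The system \eqref{eq:ex2} is strongly unstable. We now give a stable system in which the gain appears already at the fourth step of a gap.

Let $z_t$ and $y_t$ be independent $N(0,L^2)$ variables, with zero values for $t\le0$. Take
\[
x_t=(z_t,\,y_t,\,z_{t-1},\,y_{t-1},\,z_{t-2},\,y_{t-2},\,y_{t-3})',\qquad
Cx_t=(z_{t-1},\ z_{t-2}+y_{t-2},\ Ly_{t-3})' .
\]
This is a system \eqref{eq:sys} of order seven with nilpotent $A$.

\begin{proposition}\label{prop:stable}
For all large $L$ there is a price $\lambda$ at which this system has $J^*<J_K$.
\end{proposition}

\begin{IEEEproof}
We have $CB=0$, and \eqref{eq:rare} holds with $a=5/L$. Let $c^b$ have the single nonzero term $c_4^b=(0,\dots,0,b)'$. Then
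\[
f_1=1,\qquad f_2=1-z_1^2,\qquad f_3=1-z_2^2-(z_1+y_1)^2,\qquad f_4=1-|v|^2,
\]
where $v=(z_3,\ z_2+y_2,\ L(y_1-b))$.

Apply Lemma~\ref{lem:expand} with $N=4$, using $s=z_1$, $r=z_2$ and $v$ as variables of integration. The integrands have uniformly bounded support. On it, the density is $(2\pi)^{-5/2}L^{-6}(1+o(1))$ and $y_1\to b$. Furthermore,
\[
\int_{\mR^3}\Delta\,dv=\frac{8\pi}{15}\min\{1,(1+f_3)^+\}^{5/2}
\]
for a fixed value of $f_3$. By dominated convergence, $L^6(V(c^b)-V^3(0))$ tends to a positive constant times
\[
\Gamma(b):=\int_{-1}^1\psi(s+b)\,ds+\operatorname{area}\{(s,r):|s|\ge1,\ s^2+(s+b)^2+r^2<2\},
\]
where $\psi(u):=\int_\mR\min\{1,(2-u^2-r^2)^+\}^{5/2}dr$.

The function $\psi$ is even and Lipschitz. The first term of $\Gamma(b)$ thus differs from its value at $b=0$ by
\[
\int_0^b\big(\psi(1+u)-\psi(1-u)\big)\,du=O(b^2).
\]
The set in the second term is empty when $b=0$. For $0<b<2/5$ it contains the rectangle $-1-b/4<s<-1$, $r^2<b/2$, whose area exceeds $b^{3/2}/3$. Hence $\Gamma(b)>\Gamma(0)$ for small $b>0$. For such a $b$ and all large $L$ we have $V(c^b)>V(0)$, and Lemma~\ref{lem:reduce} applies.
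\end{IEEEproof}

The perturbation argument in the proof of Theorem~\ref{thm:main} applies here as well. There is thus an open set of stable counterexamples.

\section{Concluding remarks}\label{sec:concl}

When gaps are prescribed, letting the Kalman filter run freely across them is optimal \cite{GL}. When a sensor chooses them, this remains so for first-order systems \cite{LM,CM}. We have seen that it is not so in any higher order. In one dimension all symmetric regions of silence are nested intervals. From two dimensions on, the region in which waiting is worthwhile can have corners, and a biased estimator can exploit them. On the other hand, the lower bound in Theorem~\ref{thm:two} needs no information about the shape of that region. It shows that such devices can at most halve the cost.

The gains in our examples are very small, and we have not determined the largest possible ratio $J_K/J^*$. Our results place its supremum in $(1,2]$. We also do not know the least order of a stable counterexample, or whether a time-invariant counterexample exists in continuous time.

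\section*{Appendix: The two-sided formula in continuous time}

Let $dx=Ax\,dt+B\,dw$ with $x(0)=0$, and let the transmissions occur at stopping times. The cost is the long-run average of $d(t)=|C(x(t)-\hat x(t))|^2$ plus $\lambda$ times the transmission rate. The Kalman estimator evolves by $d\hat x=A\hat x\,dt$ between transmissions. Then \eqref{eq:two} holds with
\[
m(\lambda)=\int_0^\infty q(t)\,dt,\qquad
q(t)=\exp\Big(-\frac1\lambda\int_0^t\operatorname{trace}\big(CP(s)C'\big)\,ds\Big),
\]
where
\[
\dot P=AP+PA'+BB'-\frac2\lambda PC'CP,\qquad P(0)=0 .
\]

To see this, let $e$ be the prediction error started at zero, and put $D(t)=\int_0^t|Ce|^2ds$. Apply Lemma~\ref{lem:gauss} to the sampled process and let the mesh tend to zero. This gives $\E e^{-D(t)/\lambda}=q(t)$. Subtracting a deterministic function from $Ce$ can only decrease this expectation. That follows from the same Gaussian inequality, applied to finite-dimensional projections in $L^2[0,t]$.

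For the lower bound, mark time $0$, the transmissions, and the points of a Poisson process with intensity $d(t)/\lambda$. Let $N_T$ be the number of marks in $(0,T]$. The expected cost up to time $T$ is $\lambda\E N_T$. By the strong Markov property and the preceding inequality, the conditional mean time from any mark to the next is at most $m(\lambda)$. The intervals between marks cover $[0,T]$, so $T\le m(\lambda)(1+\E N_T)$.

For the upper bound, use the Kalman estimator and transmit with intensity $d(t)/\lambda$. A cycle then has mean length $m(\lambda)$ and mean accumulated error $\E\int_0^\infty e^{-D/\lambda}dD\le\lambda$. The cost is therefore at most $2\lambda/m(\lambda)$.

\end{document}
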